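\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\CDS}{\mathcal{C}_{\mathrm{DS}}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\cost}{cost}
\newcommand{\gcen}{\gamma_{\mathrm{center}}}
\newcommand{\gmed}{\gamma_{\mathrm{med}}}
\newcommand{\gmea}{\gamma_{\mathrm{means}}}

\title{A Short Proof of Constant-Factor Approximations for\\ Doubly Constrained Fair $k$-Center, $k$-Median and $k$-Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $k$-clustering of colored points in a metric space under two simultaneous requirements:
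1) \emph{group fairness}, which bounds the share of each color in each cluster, and
2) \emph{diverse center selection}, which bounds the number of centers of each color.
Funk, Hennes, Hillebrand and Sturm showed how to turn a $\gamma$-approximation for the second requirement into an approximation for both, violating group fairness by at most $2$. Their factors are $\gamma+1$ for $k$-center, $\gamma+3$ for $k$-median and $(\sqrt{1+(\sqrt\gamma+1)^2}+1)^2$ for $k$-means.

We give one short proof of all three results. The algorithm solves an assignment LP on the diverse centers and rounds it in the standard way. To see that this LP has a cheap solution, we randomly permute the points inside each optimal cluster. The argument also lowers the factors for $k$-median and $k$-means to $\gamma+2$ and $(\sqrt\gamma+2)^2$.
\end{abstract}

\section{Introduction}

When the points to be clustered stand for people, a cheap clustering can treat demographic groups very unevenly. A group may be concentrated in a few clusters, or it may be missing among the centers that represent the clusters. Following Chierichetti, Kumar, Lattanzi and Vassilvitskii~\cite{chierichetti}, we model the groups as disjoint color classes. Each of the two concerns has led to its own constraint.

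\paragraph{Group fairness}
This constraint prescribes an interval for the share of each color in a cluster. If a small additive violation is tolerated, it can be imposed after the centers have been chosen, by computing a fractional fair assignment to them and rounding it~\cite{bera,bercea}. Some centers may end up with no points.

\paragraph{Diverse center selection}
This constraint prescribes how many centers each color supplies. It does not restrict the assignment, and constant-factor approximations are known for all three objectives~\cite{jones,krishnaswamy,thejaswi,vakilian}.

\paragraph{Doubly constrained fair clustering}
Dickerson, Esmaeili, Morgenstern and Zhang~\cite{dickerson} introduced the combination of the two constraints. They pointed out that a center with an empty cluster represents nobody, so all centers have to be \emph{active}. This is what prevents us from just running the known algorithms one after the other. They obtained an $8$-approximation for $k$-center. Funk, Hennes, Hillebrand and Sturm~\cite{funk} reduced the factor to $4$ and gave the first polynomial-time constant factors for $k$-median and $k$-means.

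\paragraph{Our contributions}
We reprove both main theorems of~\cite{funk}.
\begin{itemize}
\item One algorithm and one analysis cover all three objectives. Besides the given algorithm for diverse centers, we use only linear programming and the integrality of network flows.
\item For $k$-center we obtain the same guarantee. For $k$-median and $k$-means we obtain smaller factors.
\end{itemize}

\paragraph{Techniques}
Funk et al.\ solve an LP in which every point may be fractionally opened, and then reroute its solution to the diverse centers. They use one rerouting rule for $k$-center and another for the other two objectives, and verify the LP constraints for each rule. Three cost analyses follow. Those for $k$-median and $k$-means split the rerouted mass into two parts and cancel terms between them. The one for $k$-means also optimizes two parameters of a relaxed triangle inequality.

Our algorithm has no opening variables and no rerouting step. We take the fair assignment LP on the diverse centers, as in~\cite{bera,dickerson}, and require that each center receive mass at least $1$. It then suffices to show that a cheap solution \emph{exists}, so we may use an optimal clustering to construct one. Think of every point as reserving a seat at a diverse center. A diverse center reserves a seat at itself, and any other point reserves one as close as possible to its optimal center. Now the members of each optimal cluster exchange their seats at random. All seats remain occupied, so every center is active. Each seat is taken by a uniformly random member of a fair cluster, so fairness holds in expectation. Finally, permuting a vector does not change its norm, which gives the cost bound.

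Several ingredients come from earlier work. Sending an optimal cluster to the available center nearest to its own, and bounding the cost by the triangle inequality for norms, is the argument of Bera, Chakrabarty, Flores and Negahbani~\cite{bera}. Bounding a reassignment cost through a permutation of each optimal cluster goes back to the local search analysis of Arya et al.~\cite{arya}. The rounding is that of~\cite{ahmadian,bercea}. Keeping a center active by giving it a proportional share of the fair cluster that contains it is the idea of Funk et al. In fact, our fractional solution is the one that their second rerouting rule would produce from an integral optimum. What we add is to use this solution only as a certificate for the LP, and to obtain it as an average over permutations. This replaces the computations listed above.

\subsection{Problem definition}

The input consists of a metric space $(P,d)$ with $n$ points, an integer $k$, and a partition of $P$ into color classes $P_1,\dots,P_m$. All numbers in the input are rational. A \emph{clustering} is a set $\C\subseteq P$ of at most $k$ centers together with an assignment $\varphi\colon P\to\C$. The cluster of $i\in\C$ is $\varphi^{-1}(i)$, and $i$ is \emph{active} if this set is nonempty. As in~\cite{dickerson,funk}, a center need not be assigned to itself. For $p\in\{1,2,\infty\}$ let
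\[
\cost_p(\varphi)=\bigl\|\bigl(d(j,\varphi(j))\bigr)_{j\in P}\bigr\|_p .
\]
The objectives of $k$-center, $k$-median and $k$-means are $\cost_\infty(\varphi)$, $\cost_1(\varphi)$ and $\cost_2(\varphi)^2$.

\begin{definition}[Group fairness]
Given bounds $0\le\ell_h\le u_h\le1$ for each color $h$, a clustering has \emph{GF-violation at most $\rho$} if
\[
\ell_h|K|-\rho\le|K\cap P_h|\le u_h|K|+\rho
\]
for every cluster $K$ and every color $h$. It is \emph{group fair} (GF) if this holds with $\rho=0$.
\end{definition}

\begin{definition}[Diverse center selection]
Given integers $L_h\le U_h$ for each color $h$, a clustering is \emph{DS-fair} if its center set satisfies $L_h\le|\C\cap P_h|\le U_h$ for every $h$.
\end{definition}

The \emph{doubly constrained fair} problem asks for a cheapest clustering that is group fair, is DS-fair and has only active centers. Like~\cite{funk}, we assume that such a clustering exists. An \emph{$\alpha$-approximation with GF-violation at most $\rho$} is a DS-fair clustering with only active centers and GF-violation at most $\rho$ whose objective value is at most $\alpha$ times this optimum.

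\subsection{Our results}

Let $\gcen,\gmed,\gmea\ge1$ be the factors of given polynomial-time approximation algorithms for DS-fair $k$-center, $k$-median and $k$-means. The first theorem is the $k$-center theorem of~\cite{funk}.

\begin{theorem}\label{thm:center}
For doubly constrained fair $k$-center, a $(\gcen+1)$-approximation with GF-violation at most $2$ can be computed in polynomial time.
\end{theorem}

The second theorem implies their other main theorem, which has the larger factors $\gmed+3$ and $(\sqrt{1+(\sqrt{\gmea}+1)^2}+1)^2$.

\begin{theorem}\label{thm:medmeans}
In polynomial time and with GF-violation at most $2$, one can compute
\begin{itemize}
\item a $(\gmed+2)$-approximation for doubly constrained fair $k$-median, and
\item a $(\sqrt{\gmea}+2)^2$-approximation for doubly constrained fair $k$-means.
\end{itemize}
\end{theorem}

For the case $L_h=U_h$, Funk et al.\ use subroutines with $\gcen=3$~\cite{jones}, $\gmed=7.081$~\cite{krishnaswamy,thejaswi} and $\gmea=256$~\cite{thejaswi,vakilian}. The same subroutines give the following.

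\begin{corollary}\label{cor:numbers}
If $L_h=U_h$ for all $h$, then doubly constrained fair $k$-center, $k$-median and $k$-means have polynomial-time approximations with factors $4$, $9.081$ and $324$, respectively, and GF-violation at most $2$.
\end{corollary}

\subsection{Related work}

For group fairness alone, Bera et al.~\cite{bera} turn an unconstrained $\gamma$-approximation for $\cost_p$ into a $(\gamma+2)$-approximation with a small additive violation. Bercea et al.~\cite{bercea} obtain $\gamma+1$ for $k$-center and $\gamma+2$ for $k$-median. Theorems~\ref{thm:center} and~\ref{thm:medmeans} show that these bounds persist when every center has to stay active. Esmaeili, Brubach, Tsepenekas and Dickerson~\cite{esmaeili} consider fair assignments with a general lower bound on the cluster sizes. Their algorithm may close centers and tries all $2^k$ ways of doing so.

For doubly constrained fair $k$-median, Wu, Feng, Huang and Wang~\cite{wu} reach the factor $4+\varepsilon$ in FPT time. Table~\ref{tab:comparison} lists the polynomial-time constant factors. A broader overview can be found in~\cite{funk}.

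\begin{table}[ht]
\centering
\caption{Factors for doubly constrained fair clustering, using the subroutines of Corollary~\ref{cor:numbers}.}
\label{tab:comparison}
\medskip
\begin{tabular}{@{}lcccc@{}}
\toprule
Reference & $k$-center & $k$-median & $k$-means & GF-violation\\
\midrule
Dickerson et al.~\cite{dickerson} & $8$ & -- & -- & $\le3$\\
Funk et al.~\cite{funk} & $4$ & $10.081$ & $\approx325.06$ & $\le2$\\
Theorems~\ref{thm:center} and~\ref{thm:medmeans} & $4$ & $9.081$ & $324$ & $\le2$\\
Remark~\ref{rem:one} & $5$ & $9.081$ & $324$ & $\le1$\\
\bottomrule
\end{tabular}
\end{table}

\section{One algorithm for all three objectives with center diversity and group fairness constraints}\label{sec:algorithm}

Fix the objective, and with it $p\in\{1,2,\infty\}$. The algorithm has three steps.
\begin{enumerate}
\item Run the given DS-fair algorithm to obtain centers $\CDS$.
\item Find a cheapest fractional group fair assignment $x$ to $\CDS$ that gives every center mass at least $1$.
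\item Round $x$ to an assignment $\varphi$ with a flow computation, and return $(\CDS,\varphi)$.
\end{enumerate}
The randomness in Section~\ref{sec:shuffle} occurs only in the analysis.

\subsection{Center diversity}

Let $(\C^*,\varphi^*)$ be an optimal doubly constrained fair clustering and let $\OPT=\cost_p(\varphi^*)$. Put $\gamma=\gcen$ for $p=\infty$, $\gamma=\gmed$ for $p=1$, and $\gamma=\sqrt{\gmea}$ for $p=2$. Define vectors $a,b\in\mathbb{R}_{\ge0}^P$ by
\[
a(j)=d(j,\varphi^*(j))\qquad\text{and}\qquad b(j)=\min_{i\in\CDS}d(j,i).
\]
Since $(\C^*,\varphi^*)$ is in particular DS-fair, the guarantee of the given algorithm yields
\begin{equation}\label{eq:norms}
\|a\|_p=\OPT\qquad\text{and}\qquad\|b\|_p\le\gamma\cdot\OPT .
\end{equation}
We never change $\CDS$, and the analysis uses only~\eqref{eq:norms}. As in~\cite{funk}, DS-fairness can therefore be replaced by any other constraint on the center set, such as a matroid or knapsack constraint.

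\subsection{Group fairness}\label{sec:lp}

For $i\in\CDS$ and $j\in P$, the variable $x_{ij}\ge0$ is the fraction of $j$ assigned to $i$. We write $x_i(S)=\sum_{j\in S}x_{ij}$ for $S\subseteq P$. The constraints are
\begin{align}
\textstyle\sum_{i\in\CDS}x_{ij}&=1 &&\forall j\in P,\tag{LP-1}\label{lp:assign}\\
x_i(P)&\ge1 &&\forall i\in\CDS,\tag{LP-2}\label{lp:active}\\
\ell_h\,x_i(P)\le x_i(P_h)&\le u_h\,x_i(P) &&\forall i\in\CDS,\ 1\le h\le m.\tag{LP-3}\label{lp:fair}
\end{align}
The cost of a fractional assignment is
\[
\cost_p(x)=\Bigl(\sum_{i,j}x_{ij}\,d(i,j)^p\Bigr)^{1/p}\ \text{ for }p<\infty,
\qquad
\cost_\infty(x)=\max\{d(i,j)\mid x_{ij}>0\}.
\]
A cheapest feasible $x$ can be found in polynomial time. For $p<\infty$, we minimize the linear function $\cost_p(x)^p$. For $p=\infty$, we take the smallest distance $\lambda$ between a point and a center for which the LP remains feasible when $x_{ij}$ is fixed to $0$ for all pairs with $d(i,j)>\lambda$.

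\subsection{Shuffling the optimal clusters}\label{sec:shuffle}

\begin{lemma}\label{lem:shuffle}
The LP has a feasible solution $x$ with $\cost_p(x)\le(\gamma+1)\OPT$ if $p=\infty$, and with $\cost_p(x)\le(\gamma+2)\OPT$ if $p<\infty$.
\end{lemma}

\begin{proof}
Define $f\colon P\to\CDS$ by
\[
f(q)=\begin{cases}
q&\text{if }q\in\CDS,\\
\text{a center of $\CDS$ closest to }\varphi^*(q)&\text{otherwise.}
\end{cases}
\]
Choose $\pi$ uniformly at random among the permutations of $P$ that map each cluster of $\varphi^*$ onto itself. Let $\psi$ be the assignment that sends $\pi(q)$ to $f(q)$ for every $q\in P$, and set
\[
x_{ij}=\Pr[\psi(j)=i].
\]

\emph{Feasibility.} Constraint~\eqref{lp:assign} holds because $\psi$ is an assignment. The cluster of $i$ under $\psi$ is $\pi(f^{-1}(i))$, so linearity of expectation gives
\[
x_i(P)=|f^{-1}(i)|\qquad\text{and}\qquad x_i(P_h)=\sum_{q\in f^{-1}(i)}\Pr[\pi(q)\in P_h].
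\]
As $f(i)=i$, the first equation implies~\eqref{lp:active}. The point $\pi(q)$ is uniformly distributed in the optimal cluster of $q$, which is group fair. Hence every term of the sum lies in $[\ell_h,u_h]$, which implies~\eqref{lp:fair}.

\emph{Cost.} Let $e(q)=d(\varphi^*(q),f(q))$. The points $q$ and $\pi(q)$ have the same optimal center, and the triangle inequality through this center gives
\[
d(\pi(q),f(q))\le a(\pi(q))+e(q).
\]
Permuting the entries of $a$ preserves its norm, so $\cost_p(\psi)\le\OPT+\|e\|_p$ for every $\pi$. For $p<\infty$, the value $\cost_p(x)^p$ is the expectation of $\cost_p(\psi)^p$, and $\cost_\infty(x)$ is the maximum of $\cost_\infty(\psi)$ over all $\pi$. Therefore
\begin{equation}\label{eq:cost}
\cost_p(x)\le\OPT+\|e\|_p .
\end{equation}
By the definition of $f$, each $e(q)$ equals $a(q)$ or $b(\varphi^*(q))$. For $p=\infty$, this and~\eqref{eq:norms} give $\|e\|_\infty\le\gamma\cdot\OPT$. For $p<\infty$, the triangle inequality $b(\varphi^*(q))\le a(q)+b(q)$ shows that $e\le a+b$ entrywise, so $\|e\|_p\le(\gamma+1)\OPT$.
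\end{proof}

\subsection{Final fair assignment}

It remains to round. The next lemma is standard~\cite{ahmadian,bercea}, and its short proof is included in Appendix~\ref{app:proofs}.

\begin{lemma}\label{lem:round}
Given $x\ge0$ satisfying~\eqref{lp:assign}, one can compute in polynomial time an assignment $\varphi\colon P\to\CDS$ with $\cost_p(\varphi)\le\cost_p(x)$ and
\[
\lfloor x_i(S)\rfloor\le|\varphi^{-1}(i)\cap S|\le\lceil x_i(S)\rceil
\qquad\text{for all }i\in\CDS\text{ and }S\in\{P,P_1,\dots,P_m\}.
\]
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:center} and~\ref{thm:medmeans}]
Let $x$ be a cheapest solution of the LP and let $\varphi$ be its rounding. Both are computed in polynomial time. By Lemmas~\ref{lem:shuffle} and~\ref{lem:round}, $\cost_p(\varphi)$ is at most $(\gamma+1)\OPT$ for $k$-center and at most $(\gamma+2)\OPT$ otherwise. After squaring in the case of $k$-means, these are the claimed factors.

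The center set $\CDS$ is DS-fair. Let $K=\varphi^{-1}(i)$ be the cluster of any $i\in\CDS$. By~\eqref{lp:active} we have $|K|\ge\lfloor x_i(P)\rfloor\ge1$, so $i$ is active. Since $|K|$ and $x_i(P)$ differ by at most $1$, constraint~\eqref{lp:fair} gives, for every color $h$,
\begin{equation}\label{eq:violation}
\ell_h|K|-2\;\le\;\ell_h\,x_i(P)-1\;\le\;|K\cap P_h|\;\le\;u_h\,x_i(P)+1\;\le\;u_h|K|+2 .
\end{equation}
Thus the GF-violation is at most $2$.
\end{proof}

\begin{remark}\label{rem:one}
A small change reduces the violation in Theorem~\ref{thm:medmeans} to $1$. Let $f(q)$ instead be a center of $\CDS$ closest to $q$ itself, so that again $f(i)=i$ for $i\in\CDS$. The algorithm knows this map, and can replace~\eqref{lp:active} by $x_i(P)=|f^{-1}(i)|$. The proof of Lemma~\ref{lem:shuffle}, up to~\eqref{eq:cost}, applies unchanged and gives a solution of the new LP. Its cost is at most $(\gamma+2)\OPT$, because $e(q)\le a(q)+b(q)$ by the triangle inequality through $q$. Now $x_i(P)$ is an integer, so the rounding gives $|K|=x_i(P)$, and the two inner inequalities of~\eqref{eq:violation} bound the violation by $1$. For $k$-center, this variant has factor $\gcen+2$.
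\end{remark}

\section{Conclusion}

Active centers can be enforced by one additional inequality per center in the fair assignment LP. Shuffling the optimal clusters shows that the cost bounds known for group fairness alone continue to hold with these inequalities. Our argument does not remove the additive violation, which arises only in the rounding. It thus leaves open the question from~\cite{funk} of whether the violation can be avoided.

\appendix

\section{Omitted proof from Section~\ref{sec:algorithm}}\label{app:proofs}

We use the integrality theorem for minimum cost flows~\cite{amo}: if a network with integral supplies and demands and integral lower and upper bounds on its arcs has a feasible flow, then some feasible flow of minimum cost is integral, and such a flow can be found in polynomial time.

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Create a node with supply $1$ for each point $j$, a node $v_{ih}$ for each center $i$ and color $h$, a node $w_i$ for each center $i$, and a sink $t$ with demand $n$. By~\eqref{lp:assign}, the following arcs and values form a flow:
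\[
j\xrightarrow{\;x_{ij}\;}v_{ih}\quad(j\in P_h,\ x_{ij}>0),
\qquad
v_{ih}\xrightarrow{\;x_i(P_h)\;}w_i,
\qquad
w_i\xrightarrow{\;x_i(P)\;}t .
\]
Give each arc the floor of its value as lower bound and the ceiling as upper bound. If $p<\infty$, give the arc $j\to v_{ih}$ the cost $d(i,j)^p$. All other costs are $0$.

The flow above is feasible, so we can compute an integral feasible flow that costs no more. In it, each point $j$ sends its unit to a single node $v_{ih}$, and we set $\varphi(j)=i$. The arcs $v_{ih}\to w_i$ and $w_i\to t$ then carry $|\varphi^{-1}(i)\cap P_h|$ and $|\varphi^{-1}(i)|$ units, so their bounds are the claimed inequalities. For $p<\infty$, comparing the costs of the two flows gives $\cost_p(\varphi)^p\le\cost_p(x)^p$. For $p=\infty$, the cost bound holds because $\varphi(j)=i$ implies $x_{ij}>0$.
\end{proof}

\section{Notation}

\begin{center}
\begin{tabular}{ll}
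$P_h$ & points of color $h$\\
$\ell_h,u_h$ & bounds on the share of color $h$ in a cluster\\
$\CDS$, $\gamma$ & centers of the DS-fair algorithm and its factor for $\cost_p$\\
$\varphi^*$, $\OPT$ & optimal doubly constrained fair assignment and its $\cost_p$\\
$a(j)$, $b(j)$ & distance from $j$ to $\varphi^*(j)$ and to $\CDS$\\
$x_i(S)$ & mass that center $i$ receives from the points of $S$\\
$f(q)$, $e(q)$ & center at which $q$ reserves a seat, and its distance to $\varphi^*(q)$\\
$\pi$ & random permutation preserving each optimal cluster
\end{tabular}
\end{center}

\end{document}
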